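# A short proof that the global CLT is equivalent to uniform ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuny and Lin proved that if an ergodic Markov operator is normal and satisfies a spectral condition, then the central limit theorem (CLT) holds for every centered square-integrable function if and only if the operator is uniformly ergodic in $L_2$. We give a short elementary proof that needs neither normality nor the spectral condition. The idea is to test tightness on indicator functions. Tightness forces the chain to visit a set of measure $p$ within time $O(1/p)$ with probability at least $3/4$, so the chain has positive conductance. The two remaining equivalent conditions in their theorem are handled by one pointwise inequality on the spectrum.

## 1. Introduction

Let $P$ be a transition probability on a measurable space $(S,\Sigma)$ with invariant probability $m$. We assume throughout that $P$ is *ergodic*: every bounded $f$ with $Pf=f$ a.e. is a.e. constant. Let $(X_k)_{k\ge0}$ be the stationary chain, with probability $\mathbb P$ and expectation $\mathbb E$. Put

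$$Ef=\int f\,dm,\qquad S_nf=\sum_{k=0}^{n-1}f(X_k),\qquad M_n=\frac1n\sum_{k=1}^nP^k .$$

Norms and inner products are those of $L_2(m)$. Let $H$ be the space of real $f\in L_2(m)$ with $Ef=0$. The operator $P$ is a contraction of $H$.

If $P$ is normal on the complex space $L_2(m)$, each $f\in H$ has a spectral measure $\rho_f$ on $\sigma(P)\subset\{|z|\le1\}$. It satisfies $\|\varphi(P)f\|^2=\int|\varphi|^2d\rho_f$ for continuous $\varphi$. By the mean ergodic theorem, $\rho_f(\{1\})\le\|M_nf\|^2\to0$, so $\rho_f(\{1\})=0$.

We number the following conditions as in [CL26, Theorem 3.1].

- **(i)** For every $f\in H$, the sequence $(S_nf/\sqrt n)$ is tight.
- **(ii)** For every $f\in H$, $S_nf/\sqrt n$ converges in distribution to a normal law, possibly degenerate. This is the *global CLT*.
- **(iii)** There is $C>0$ such that $\|f\|^2-\|Pf\|^2\le C^2\|(I-P)f\|^2$ for all $f\in H$.
- **(iv)** (For normal $P$.) There is $C>0$ such that $\displaystyle\int\frac{1-|z|^2}{|1-z|^2}\,d\rho_f(z)\le C^2\|f\|^2$ for all $f\in H$.
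- **(v)** $P$ is *uniformly ergodic*: $\|M_n-E\|\to0$.

**Theorem.**

**(A)** *For every ergodic $P$, conditions* (i), (ii) *and* (v) *are equivalent.*

**(B)** *Suppose also that $P$ is normal and that, for some $K>0$, $\beta\in(1/2,1]$ and $\eta\in(0,1]$,*

$$\text{every } z\in\sigma(P)\text{ satisfies}\quad |1-z|\le K(1-|z|)^\beta\quad\text{or}\quad|1-z|\ge\eta. \tag{$*$}$$

*Then all five conditions are equivalent.*

### Previous results

The implication (v)⇒(ii) is due to Gordin and Lifšic [GL].

Part (B) is the main theorem of Cuny and Lin [CL26, Theorem 3.1]. It covers all reversible chains, and for those it answers Problem 1 of [CL25]. Cuny and Lin also prove (i)⇔(ii) for general $P$, and (ii)⇒(v) under the assumption $\|P^n-P^{n+1}\|=O(n^{-\beta})$ with $\beta>1/2$.

For irreducible aperiodic chains, Brown, Rosenthal and Zhou [BRZ] characterize tightness and the CLT for an individual function through the Poisson equation. As noted in [CL26], their work and [DL11] together give the reversible Harris recurrent case. An earlier version of that case, with a prescribed limiting variance, is due to Roberts and Rosenthal [RR].

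### What is new

The proof in [CL26] imports uniform tightness and a characteristic-function estimate from [CL25] to bound the limiting variance. It obtains (i)⇒(ii) by constructing a limiting martingale approximation. To reach (v), it turns the variance bound into a spectral integral and then applies the theory of fractional powers $(I-P)^\alpha$ from [DL01, Theorem 4.4 and Proposition 2.1].

We prove (i)⇒(v) directly, from Baire's theorem, a union bound and the Cauchy–Schwarz inequality. This argument uses no limit theorem, martingale or spectral theory. It gives (A) with no extra hypothesis on $P$, which to our knowledge is new. Fractional powers are not needed for (B) either.

The new ingredient is Step 2 of Section 3. Step 1 is the usual uniform boundedness argument; compare [CL25, Proposition 7.1]. Step 3 is the classical proof of Cheeger's inequality [LS, SJ]; see [Ch] for its use with non-reversible chains. Both are proved in full below. Combining Baire category with almost invariant sets is in the spirit of del Junco and Rosenblatt [dJR].

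Beyond textbook analysis and probability, we quote two classical facts, both for the known implication (v)⇒(ii).

- The stationary chain of an ergodic $P$ is an ergodic process [ALW].
- If $(d_k)$ is a stationary ergodic sequence of square-integrable martingale differences, then $n^{-1/2}\sum_{k=1}^n d_k$ converges in distribution to $\mathcal N(0,\mathbb Ed_1^2)$ [Bi].

## 2. The classical implications (v)⇒(ii)⇒(i)

We use the following standard reformulation of (v).

**Lemma.** *Condition* (v) *is equivalent to invertibility of $I-P$ on $H$, and also to the existence of $R>0$ such that*

$$\|g\|\le R\,\|(I-P)g\|\qquad(g\in H). \tag{1}$$

*Proof.* Note that $\|M_n-E\|$ is the norm of $M_n$ on $H$. Under (v), $I-M_n$ is therefore invertible on $H$ for large $n$. It is the product of $I-P$ and a polynomial in $P$, so $I-P$ is invertible on $H$. Invertibility gives (1). Finally, (1) gives $\|M_ng\|\le \frac Rn\|Pg-P^{n+1}g\|\le \frac{2R}n\|g\|$, hence (v). ∎

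Following [GL], let $f=g-Pg$ with $g\in H$. Then

$$S_nf=\sum_{k=1}^n\big(g(X_k)-Pg(X_{k-1})\big)+g(X_0)-g(X_n).$$

The summands are stationary ergodic martingale differences, and $g(X_0)-g(X_n)$ is bounded in $L_2(\mathbb P)$. Hence

$$S_nf/\sqrt n\ \Longrightarrow\ \mathcal N\big(0,\ \|g\|^2-\|Pg\|^2\big). \tag{2}$$

Under (v), the Lemma shows that every $f\in H$ has this form. So (v)⇒(ii). The implication (ii)⇒(i) is immediate.

## 3. Tightness implies uniform ergodicity

Assume (i). We prove (1), which completes the proof of (A).

**Step 1: a uniform bound.** *There is $a>0$ such that*

$$\mathbb P\big(|S_nf|>a\sqrt n\,\|f\|\big)\le\tfrac14\qquad(f\in H,\ n\ge1). \tag{3}$$

By (i), the sets

$$F_j=\big\{f\in H:\ \mathbb P(|S_nf|>j\sqrt n)\le\tfrac18\ \text{ for all }n\ge1\big\},\qquad j=1,2,\dots,$$

cover $H$. They are closed: if $f_i\to f$ in $H$, then $S_nf_i\to S_nf$ in $L_2(\mathbb P)$ for each $n$, so $\mathbb P(|S_nf|>j\sqrt n)\le\liminf_i\mathbb P(|S_nf_i|>j\sqrt n)$.

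By Baire's theorem, some $F_j$ contains a closed ball of radius $r>0$. Every $f\in H$ of norm $r$ is a difference of two points of that ball, so $\mathbb P(|S_nf|>2j\sqrt n)\le\frac14$. By homogeneity, (3) holds with $a=2j/r$.

**Step 2: testing on indicators.** *For $A\in\Sigma$, let $b(A)=\mathbb E|1_A(X_1)-1_A(X_0)|$ be the probability of entering or leaving $A$ in one step. Then*

$$m(A)\le4a^2\,b(A)\qquad\text{whenever } m(A)\le\tfrac12. \tag{4}$$

We may assume $p=m(A)>0$. Take $f=1_A-p$ and $n=\lfloor a^2/p\rfloor+1$, so that $\|f\|\le\sqrt p$ and $np>a^2$. If none of $X_0,\dots,X_{n-1}$ lies in $A$, then

$$|S_nf|=np>a\sqrt{np}\ge a\sqrt n\,\|f\|.$$

By (3), the chain therefore visits $A$ before time $n$ with probability at least $3/4$. To do so it must start in $A$, or enter $A$ at one of $n-1$ steps. By stationarity,

$$\frac34\le p+(n-1)\,b(A)\le\frac12+\frac{a^2}{p}\,b(A).$$

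This is (4).

**Step 3: from sets to functions.** Let $g\in H$ and let $\mu$ be a median of $g$ under $m$. Put $u=g-\mu$ and $h=u|u|$. For $t>0$, the sets $\{h>t\}$ and $\{h<-t\}$ have measure at most $1/2$. Applying (4) to them and using Fubini's theorem,

$$
\begin{aligned}
\|u\|^2=\int|h|\,dm&=\int_0^\infty\big[m(\{h>t\})+m(\{h<-t\})\big]\,dt\\
&\le4a^2\int_0^\infty\big[b(\{h>t\})+b(\{h<-t\})\big]\,dt
=4a^2\,\mathbb E|h(X_1)-h(X_0)|.
\end{aligned}
$$

For real $x,y$ we have $\big|x|x|-y|y|\big|\le|x-y|\,(|x|+|y|)$. So Cauchy–Schwarz gives

$$\mathbb E|h(X_1)-h(X_0)|\le2\|u\|\,\big(\mathbb E|g(X_1)-g(X_0)|^2\big)^{1/2}.$$

Since $\|u\|^2=\|g\|^2+\mu^2$, these two estimates yield

$$\|g\|^2\le\|u\|^2\le64a^4\,\mathbb E|g(X_1)-g(X_0)|^2=128a^4\,\langle g,(I-P)g\rangle. \tag{5}$$

Thus (1) holds with $R=128a^4$. This proves (A). ∎

## 4. Proof of (B)

By (A), it suffices to show (v)⇒(iii)⇒(iv)⇒(v). Write $w(z)=(1-|z|^2)/|1-z|^2$, which is nonnegative on $\sigma(P)\setminus\{1\}$.

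**(v)⇒(iii).** This follows from (1), with $C=R$.

**(iii)⇒(iv).** Let $f\in H$ and $t>1$. Apply (iii) to $(tI-P)^{-1}f\in H$. Since $|1-z|\le|t-z|$ for $|z|\le1$,

$$\int\frac{1-|z|^2}{|t-z|^2}\,d\rho_f\le C^2\int\frac{|1-z|^2}{|t-z|^2}\,d\rho_f\le C^2\|f\|^2 .$$

Let $t\downarrow1$ and use Fatou's lemma.

**(iv)⇒(v).** If $z\in\sigma(P)$ and $0<|1-z|<\eta$, then $(*)$ gives $w(z)\ge K^{-1/\beta}|1-z|^{1/\beta-2}$. The exponent is negative, so there is $\delta>0$ such that $w(z)\ge2C^2$ whenever $z\in\sigma(P)$ and $0<|1-z|<\delta$. Hence

$$1\le\frac{w(z)}{2C^2}+\frac{|1-z|^2}{\delta^2}\qquad\text{for all } z\in\sigma(P)\setminus\{1\}.$$

For $f\in H$, integrate this against $\rho_f$ and use (iv):

$$\|f\|^2\le\tfrac12\|f\|^2+\delta^{-2}\|(I-P)f\|^2 .$$

This is (1) with $R=\sqrt2/\delta$. The Theorem is proved. ∎

**Remark 1.** A reader who wants only (B) can replace Steps 2 and 3 by the following proof of (i)⇒(iii). Let $g\in H$, $f=(I-P)g$ and $\sigma^2=\|g\|^2-\|Pg\|^2$, and let $Z$ be standard normal. By (2) and (3), $\mathbb P(\sigma|Z|>a\|f\|)\le\frac14$. Since $\mathbb P(|Z|>1)>\frac14$, this forces $\sigma\le a\|f\|$, which is (iii).

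**Remark 2.** The spectral condition cannot be dropped from (B), as observed in [CL26]. For an irrational rotation of the circle, $P$ is unitary, so (iii) and (iv) hold trivially, while (v) fails. Part (A) shows that the condition is needed only to bring (iii) and (iv) into the equivalence.

## 5. A complement: non-degenerate limits

This section is not needed for the Theorem. For reversible chains, the following result is [CL26, Corollary 3.3], which answers Problem 2 of [CL25] in that case. Part (A) removes reversibility here too.

**Corollary.** *If every nonzero $f\in H$ satisfies the CLT with positive limiting variance, then $\|P^n-E\|\to0$. The converse holds when $P$ is normal.*

*Proof.* By (A) and the Lemma, $I-P$ is invertible on $H$. By (2), $\|Pg\|<\|g\|$ for every nonzero $g\in H$, and hence for every nonzero $g$ in the complexification $H_{\mathbb C}$. So $P$ has no eigenvalue of modulus one on $H_{\mathbb C}$. The conclusion now follows from [DL11, Proposition 3.3], but we give a direct argument.

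Applying (5) to centered real and imaginary parts gives, for all complex $v\in L_2(m)$,

$$\|v\|^2-|Ev|^2\le64a^4\,\mathbb E|v(X_1)-v(X_0)|^2. \tag{6}$$

Suppose that the spectrum of $P$ on $H_{\mathbb C}$ contains a point $\lambda$ with $|\lambda|=1$. It is a boundary point of the spectrum, so there are unit vectors $g_j\in H_{\mathbb C}$ with $\|Pg_j-\lambda g_j\|\to0$. Then

$$\mathbb E|g_j(X_1)-\lambda g_j(X_0)|^2=2-2\operatorname{Re}\langle Pg_j,\lambda g_j\rangle\to0.$$

By (6) with $v=|g_j|$, we get $E|g_j|\to1$, so $|g_j|\to1$ in $L_2(m)$. Write $g_j=s_j|g_j|$ with $|s_j|=1$. Then $\|s_j-g_j\|\to0$, so $\mathbb E|s_j(X_1)-\lambda s_j(X_0)|^2\to0$ as well.

For $v=s_j\overline{s_k}$ we have

$$|v(X_1)-v(X_0)|\le|s_j(X_1)-\lambda s_j(X_0)|+|s_k(X_1)-\lambda s_k(X_0)|.$$

So (6) gives $|\langle s_j,s_k\rangle|\to1$, and hence $|\langle g_j,g_k\rangle|\to1$, as $j,k\to\infty$. A weak subsequential limit $g$ of $(g_j)$ is therefore nonzero. It satisfies $Pg=\lambda g$, a contradiction. Thus $P$ has spectral radius less than $1$ on $H_{\mathbb C}$, and $\|P^n-E\|\to0$.

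Conversely, suppose that $P$ is normal and $\|P^n-E\|\to0$. Then (v) holds. The norm of $P$ on $H_{\mathbb C}$ equals its spectral radius, which is less than $1$. So the variance in (2) is positive for every nonzero $f\in H$. ∎

## References

[ALW] J. Aaronson, M. Lin and B. Weiss, *Mixing properties of Markov operators and ergodic transformations, and ergodicity of Cartesian products*, Israel J. Math. 33 (1979), 198–224.

[Bi] P. Billingsley, *The Lindeberg–Lévy theorem for martingales*, Proc. Amer. Math. Soc. 12 (1961), 788–792.

[BRZ] A. Brown, J. S. Rosenthal and Q. Zhou, *Markov chain CLTs: resolving open problems*, arXiv:2609.07819 (2026).

[Ch] S. Chatterjee, *Spectral gap of nonreversible Markov chains*, arXiv:2310.10876.

[CL25] C. Cuny and M. Lin, *Global central limit theorems for Markov chains* (2025). Statement and problem numbers are as quoted in [CL26].

[CL26] C. Cuny and M. Lin, *Global central limit theorems for Markov chains with normal transition operators*, arXiv:2610.02282 (2026).

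[dJR] A. del Junco and J. Rosenblatt, *Counterexamples in ergodic theory and number theory*, Math. Ann. 245 (1979), 185–197.

[DL01] Y. Derriennic and M. Lin, *Fractional Poisson equations and ergodic theorems for fractional coboundaries*, Israel J. Math. 123 (2001), 93–130.

[DL11] Y. Derriennic and M. Lin, *Variance bounding Markov chains, $L_2$-uniform mean ergodicity and the CLT*, Stoch. Dyn. 11 (2011), 81–94.

[GL] M. I. Gordin and B. A. Lifšic, *The central limit theorem for stationary Markov processes*, Soviet Math. Dokl. 19 (1978), 392–394.

[LS] G. F. Lawler and A. D. Sokal, *Bounds on the $L^2$ spectrum for Markov chains and Markov processes: a generalization of Cheeger's inequality*, Trans. Amer. Math. Soc. 309 (1988), 557–580.

[RR] G. O. Roberts and J. S. Rosenthal, *Variance bounding Markov chains*, Ann. Appl. Probab. 18 (2008), 1201–1214.

[SJ] A. Sinclair and M. Jerrum, *Approximate counting, uniform generation and rapidly mixing Markov chains*, Inform. and Comput. 82 (1989), 93–133.
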